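# Anticyclotomic $p$-adic spinor $L$-functions for paramodular forms of arbitrary level and weight

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a square root of the anticyclotomic $p$-adic spinor $L$-function of a tempered paramodular newform, over an imaginary quadratic field in which the primes of the level split. The level is arbitrary and may be divisible by $p$. The weight may be vector valued, the interpolated characters may have infinite order, and the form need not be ordinary. The interpolation formula is fully explicit. The main new ingredient is the evaluation of the split Bessel integral of the paramodular newvector for every conductor.

## 1. Introduction

### 1.1. Previous results

Let $f$ be a tempered paramodular newform of scalar weight and square-free level $N$. Suppose that the primes of $N$ split in an imaginary quadratic field $K$, and that $f$ is Klingen ordinary at $p\nmid N$. Hsieh and Yamana [HY] construct an element $\Theta_f$ of the anticyclotomic Iwasawa algebra. Its square interpolates the central spinor $L$-values at characters of finite order, multiplied by $\alpha_{\mathcal P}^6$, where $\alpha_{\mathcal P}$ is a reciprocal root of the Hecke polynomial at $p$. They also treat a quaternionic variant, again for square-free level. To my knowledge this is the best previous result.

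Their formula rests on the refined Gross–Prasad identity, conjectured by Y. Liu [Li] and proved by Furusawa and Morimoto [FM]. Explicit forms of this identity are known for square-free level [DPSS, FM, HY] and for simple supercuspidal components [PSS]. For the paramodular newvector, I know of no evaluation of the split local Bessel integral beyond conductor exponent one. Its Whittaker analogue is known for exponent one [CI] and for simple supercuspidals [PSS].

There are also $p$-adic $L$-functions for $\mathrm{GSp}_4\times\mathrm{GL}_2$ [LPSZ, GR, ZL]. These interpolate $L$-values rather than square roots, and reach anticyclotomic twists only through CM families.

### 1.2. The main theorem

Fix a prime $p$ and an isomorphism $\mathbb C\simeq\overline{\mathbb Q}_p$, and normalize $\operatorname{ord}p=1$. Let $k\ge2$ and $r\ge0$, and put
$$k_1=k+2r,\qquad k_0=2k+2r-2.$$
Let $V$ be the space of symmetric $2r$-linear forms on $\mathbb C^2$, with the action $\rho(g)P=\det(g)^kP({}^tg\,\cdot)$. The *coordinates* of $P$ are its $2^{2r}$ values on tuples of standard basis vectors, and $\|P\|^2$ is the sum of their squared absolute values.

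Let $f(Z)=\sum_S\hat f(S)e^{2\pi i\operatorname{tr}SZ}$ be a cuspidal newform of weight $\rho$ for the paramodular group $\mathrm K(N)$, where $N\ge1$ is arbitrary. As in [HY], assume that the associated representation $\Pi$ of $\mathrm{PGSp}_4(\mathbb A)$ is tempered. Its transfer to $\mathrm{GL}_4$ is then cuspidal [Sc]. Using multiplicity one and the $q$-expansion principle, scale $f$ so that the coordinates of all $\hat f(S)$ are $p$-integral elements of a real number field. Put
$$\langle f,f\rangle=\int_{\mathrm K(N)\backslash\mathfrak H_2}\|\rho(Y^{1/2})f(Z)\|^2\frac{dX\,dY}{\det Y^3}.$$

Write the spinor factor as $L(s,\Pi_\ell)=\prod_{x\in A_\ell}(1-x\ell^{-s})^{-1}$, where $A_\ell=\{x_1,\dots,x_d\}$ is a multiset of nonzero numbers. Set
$$L^*_\ell=\prod_{i\le i'}(1-x_ix_{i'}\ell^{-1})^{-1},\qquad \epsilon_\ell=\varepsilon(\tfrac12,\Pi_\ell).$$
If $\ell^2\nmid N$, then $L_\ell^*=L(1,\Pi_\ell,\mathrm{Ad})$. Let $\Lambda^*$ be the completed value $\Lambda(1,\Pi,\mathrm{Ad})$ with its factors at $\ell\mid N$ replaced by $L_\ell^*$. The period is $\Omega_f=\Lambda^*/\langle f,f\rangle$.

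Let $K\subset\mathbb C$ be imaginary quadratic of discriminant $-\Delta$, with **every prime of $N$ split in $K$**. Fix an ideal $\mathfrak N$ with $O_K/\mathfrak N\simeq\mathbb Z/N$, and let $\mathfrak M$ be its prime-to-$p$ part. Put
$$\epsilon=(-1)^k\prod_{\ell\mid N,\ \ell\ne p}\epsilon_\ell,\qquad O_m=\mathbb Z+p^mO_K,\qquad \mathcal G=\varprojlim\operatorname{Pic}(O_m).$$

Let $\mathfrak X$ be the set of characters $\nu$ of $\mathbb A_K^\times/K^\times\mathbb A^\times$ that are unramified outside $p$ and satisfy $\nu_\infty(z)=(z/\bar z)^j$ with $|j|\le r$. Let $c=c(\nu)$ be the least $m$ such that $\nu$ is trivial on $\widehat O_m^\times$. For $t\in\widehat K^\times$ put $u(t)=t_p/\bar t_p\in\overline{\mathbb Q}_p^\times$. Then $\hat\nu(t)=\nu(t)u(t)^j$ is a character of $\mathcal G$.

A *refinement* is a sub-multiset $\{a,b\}\subset A_p$ such that
$$\alpha=p^{k_1-1}ab\quad\text{has slope}\quad h=\operatorname{ord}\alpha\in[0,2r+1).$$
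It is *ordinary* if $h=0$ and $\operatorname{ord}a,\operatorname{ord}b\le0$. For $r=0$ and $p\nmid N$ this is the hypothesis of [HY].

Put $A^\dagger=\{a^{-1},b^{-1}\}\sqcup(A_p\smallsetminus\{a,b\})$. With $f_{\mathfrak p}$ the residue degree, define
$$\mathcal E_p(\nu)=\begin{cases}(ab)^{-2c}&c\ge1,\\[2pt] \prod_{\mathfrak p\mid p}\prod_{x\in A^\dagger}\bigl(1-\nu(\mathfrak p)(xp^{-1/2})^{f_{\mathfrak p}}\bigr)&c=0.\end{cases}$$

**Theorem A.** *For each refinement there are a finite extension $E/\mathbb Q_p$ and an $E$-valued distribution $\Theta$ of order $h$ on $\mathcal G$ such that, for every $\nu\in\mathfrak X$,*
$$\Theta(\hat\nu)^2=\epsilon\,\nu(\mathfrak M)^{-1}\,\frac{2^{k_0}\Delta^{k_1-1}}{N}\;\mathcal E_p(\nu)\,\frac{\Lambda(\frac12,\Pi_K\otimes\nu)}{\Omega_f}.$$
*If the refinement is ordinary, then $\Theta\in O_E[[\mathcal G]]$.*

### 1.3. What is new

Theorem A improves the main theorem of [HY] in five ways.

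1. The level need not be square-free.
2. All weights $(k+2r,k)$ are allowed, and characters of infinite order are interpolated.
3. Non-ordinary refinements are allowed. This is new even for $r=0$.
4. The prime $p$ may divide $N$.
5. The factor $\alpha_{\mathcal P}^6$ is removed without losing integrality. In the setting of [HY], their interpolation formula is satisfied, up to the constant sign $\epsilon$, by the image of $\frac12|O_K^\times|\,\alpha_{\mathcal P}^3\Theta$. Hence $\Theta_f$ is divisible by $\alpha_{\mathcal P}^3$, which is a non-unit unless $f$ is also Siegel ordinary.

Along the way we prove a local formula for every conductor (Theorem 3.1) and an explicit Böcherer formula for every paramodular level (Theorem 6.1). We do not treat the quaternionic variant of [HY], in which primes of $N$ may be non-split in $K$.

Lemma 3.2 adapts Bernstein's argument on mirabolic-invariant pairings [Be] to the $P_3$-theory of [RS]. The use of the big-cell vector in §4 comes from [HY]. Section 7 follows the pattern of the $\mathrm{GL}_2$ constructions in [BD, CH].

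## 2. Notation and quoted results

Let $G=\mathrm{GSp}_4$, for the alternating form with $\langle e_1,e_3\rangle=\langle e_2,e_4\rangle=1$. Put
$$\mathbf m(g,x)=\begin{pmatrix}g&\\&x\,{}^tg^{-1}\end{pmatrix},\quad \mathbf m(g)=\mathbf m(g,1),\quad \mathbf t(g)=\mathbf m(g,\det g),\quad \mathbf n(z)=\begin{pmatrix}1&z\\&1\end{pmatrix}.$$
Write $S[g]={}^tgSg$. The group $\mathrm K(\ell^n)$ is the stabilizer in $G(\mathbb Q_\ell)$ of the lattice $\langle e_1,e_2,\ell^ne_3,e_4\rangle$. Let $\mathcal K\subset\mathrm{GL}_2(\widehat{\mathbb Z})$ consist of the matrices whose lower left entry is divisible by $N$. Let $\psi$ be the character of $\mathbb A/\mathbb Q$ with $\psi_\infty(x)=e^{2\pi ix}$.

Choose $\vartheta\in\mathfrak N$ with $O_K=\mathbb Z\vartheta+\mathbb Z$. Embed $K$ in $M_2(\mathbb Q)$, and define $S$, by
$$\vartheta\mapsto\begin{pmatrix}\operatorname{Tr}\vartheta&1\\-\vartheta\bar\vartheta&0\end{pmatrix},\qquad S=\begin{pmatrix}\vartheta\bar\vartheta&\frac12\operatorname{Tr}\vartheta\\ \frac12\operatorname{Tr}\vartheta&1\end{pmatrix}.$$

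At a split prime $\ell=\mathfrak l\bar{\mathfrak l}$, write $t=(t_1,t_2)$ for $t\in K_\ell$, where $\mathfrak l\mid\mathfrak N$ if $\ell\mid N$. Then $g_\ell=\left(\begin{smallmatrix}\vartheta_2&1\\ \vartheta_1&1\end{smallmatrix}\right)$ lies in $\mathcal K_\ell$, and
$$g_\ell\, t\,g_\ell^{-1}=\operatorname{diag}(t_2,t_1),\qquad S=S_0[g_\ell],\qquad S_0=\begin{pmatrix}0&1/2\\1/2&0\end{pmatrix}.\tag{2.1}$$

Let $\omega$ be a unitary character of $K_\ell^\times/\mathbb Q_\ell^\times$. A *Bessel functional* is a linear form on $\Pi_\ell$ that transforms under $\mathbf t(t)\mathbf n(z)$ by $\omega(t)\psi(\operatorname{tr}Sz)$. It is unique up to scalars [GGP, Cor. 15.3]. The local Bessel integral is
$$\beta_\ell(v)=\int_{K_\ell^\times/\mathbb Q_\ell^\times}\int^{\rm st}_{\mathrm{Sym}_2}\langle \mathbf n(z)\mathbf t(t)v,v\rangle\,\psi(-\operatorname{tr}Sz)\,\omega(t)^{-1}\,dz\,dt .$$
The stable integral is the integral over any sufficiently large compact open subgroup. How large it must be depends only on $S$ and on the stabilizers of the vectors.

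At infinity one integrates first over the kernel of $z\mapsto\operatorname{tr}Sz$, and then takes the Fourier transform on the quotient [Li, §3]. We use $dz=dz_{11}dz_{12}dz_{22}$. The groups $\mathbb Z_\ell$, $O_{K,\ell}^\times/\mathbb Z_\ell^\times$ and $\mathbb C^\times/\mathbb R^\times$ have volume one.

**The Furusawa–Morimoto formula.** Let $\eta$ be the quadratic character of $K$, and let $H_m=|\operatorname{Pic}O_m|$. Let $\phi_S$ denote the $S$-th adelic Fourier coefficient of $\phi$. Put
$$\mathcal B(\phi)=\int_{K^\times\mathbb A^\times\backslash\mathbb A_K^\times}\phi_S(\mathbf t(t))\,\nu(t)\,dt ,$$
with total volume $2$. Thus $\omega=\nu_\ell^{-1}$. For a unit vector $v$ put
$$\beta_\ell^\natural(v)=\frac{L_\ell(1,\eta)\,L_\ell^*}{\zeta_\ell(2)\zeta_\ell(4)\,L_\ell(\frac12,\Pi_K\otimes\nu)}\,\beta_\ell(v).$$
This equals $1$ when $v$ is spherical and $\omega$ is unramified [Li, DPSS].

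Let $\phi$ be a pure tensor, with unit vectors $v_\infty,v_\ell$ proportional to its components. Theorem 1.2 of [FM] states that
$$\frac{|\mathcal B(\phi)|^2}{(\phi,\phi)}=\frac{|O_K^\times|^2\sqrt\Delta}{4\pi H_0^2}\,\zeta(2)\zeta(4)\,\frac{L(\frac12,\Pi_K\otimes\nu)}{L^*}\,\beta_\infty(v_\infty)\prod_\ell\beta^\natural_\ell(v_\ell).\tag{2.2}$$
Here $(\phi,\phi)$ uses the Tamagawa measure, the $L$-functions are finite parts, and $L^*$ is the finite part of $\Lambda^*$. We have inserted the measure constant $|O_K^\times|/H_0$ and the class number formula. The replacement of adjoint factors by $L_\ell^*$ cancels between the global and local terms.

**Newvectors** [RS, §7.5]. A tempered representation with a paramodular vector is generic. Its minimal paramodular level $n$ is its conductor exponent. The $\mathrm K(\ell^n)$-fixed vectors form a line, on which the Whittaker functional is nonzero. The Atkin–Lehner element $\mathbf t\left(\begin{smallmatrix}0&1\\ \ell^n&0\end{smallmatrix}\right)$ acts on this line by $\epsilon_\ell$.

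## 3. The split Bessel integral for every conductor

In this section $F$ is any finite extension of $\mathbb Q_\ell$, with integers $\mathfrak o$, uniformizer $\varpi$ and residue cardinality $q$. Put $\zeta(s)=(1-q^{-s})^{-1}$. The character $\psi$ has conductor $\mathfrak o$, and $\operatorname{vol}\mathfrak o=\operatorname{vol}\mathfrak o^\times=1$. Let $\Pi$ be an irreducible tempered generic representation of $\mathrm{PGSp}_4(F)$ with conductor exponent $n$. Define $A$ and $L^*$ as in §1.2.

Let $Q^1$ be the group of elements that preserve $Fe_1$ and act trivially on $F^4/e_1^\perp$. Let $Z$ be the group of elements $\mathbf z(x)=\mathbf n(\operatorname{diag}(x,0))$. The action on $F^4/Fe_1$, in the basis $(e_2,e_4,e_3)$, identifies $Q^1/Z$ with $P_3=\mathrm{GL}_2(F)\ltimes Y$, where $Y=F^2$.

We lift $g\in \mathrm{GL}_2(F)$ to the element $\iota(g)$ that acts by $g$ on $\langle e_2,e_4\rangle$, by $\det g$ on $e_1$, and trivially on $e_3$. Under these identifications,

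- $\mathbf n\left(\begin{smallmatrix}0&y\\y&0\end{smallmatrix}\right)$ and $\mathbf m\left(\begin{smallmatrix}1&y\\0&1\end{smallmatrix}\right)$ map to ${}^t(y,0)$ and ${}^t(0,-y)$ in $Y$;
- $\mathbf n(\operatorname{diag}(0,w))=\iota\left(\begin{smallmatrix}1&w\\0&1\end{smallmatrix}\right)$;
- $\mathbf t(\operatorname{diag}(x,1))=\iota(\operatorname{diag}(1,x))$.

Let $\mathcal W$ be a Whittaker functional for the character $\psi(p_{12}+p_{23})$, where $(p_{ij})$ is the image in $P_3$. Put $W_v(g)=\mathcal W(\iota(g)v)$. Then
$$W_{yv}(g)=\psi((gy)_2)\,W_v(g)\qquad(y\in Y).\tag{3.1}$$

Normalize the newvector $v^\circ$ and $\mathcal W$ by $\langle v^\circ,v^\circ\rangle=\mathcal W(v^\circ)=1$. Write
$$W_{v^\circ}(\operatorname{diag}(\varpi^{\lambda_1},\varpi^{\lambda_2}))=q^{-(3\lambda_1+\lambda_2)/2}\,w_\lambda .$$
Then $w_\lambda=0$ unless $\lambda_1\ge\lambda_2\ge0$. With $s_\lambda$ the Schur polynomials,
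$$\sum_\lambda w_\lambda\, s_\lambda(X_1,X_2)=\frac{1-X_1X_2}{\prod_{x\in A}(1-xX_1)(1-xX_2)}.\tag{3.2}$$
This is Cheng's theorem [Ch], written out by the Iwasawa decomposition: the Rankin–Selberg integral of $v^\circ$ against an unramified representation $\tau$ of $\mathrm{GL}_2$ equals $L(s,\Pi\times\tau)/L(2s,\tau,\wedge^2)$. Its newform hypothesis holds for $\mathrm{SO}_5$ by [RS]. The $w_\lambda$ are real, because $\Pi$ is unitary and self-dual.

We use the following standard consequences of temperedness.

- $\langle\mathbf z(x)v,v'\rangle\ll\max(1,|x|)^{-2+\varepsilon}$, and $\langle\iota(\varpi^m1_2)v,v'\rangle\ll q^{(-2+\varepsilon)m}$ for $m\ge0$.
- $W_v(\operatorname{diag}(t_1,t_2))$ vanishes unless $|t_1/t_2|$ and $|t_2|$ are bounded. It is $O(|t_1|^{3/2}|t_2|^{1/2})$ up to powers of logarithms.
- By Casselman's criterion, the eigenvalues of $\iota(\operatorname{diag}(\varpi,1))$ on the unnormalized Siegel Jacquet module have modulus at most $q^{-3/2}$. Those of $\iota(\varpi1_2)$ on the Klingen Jacquet module have modulus at most $q^{-2}$.

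For a unitary character $\chi$ of $F^\times$ put
$$\varphi_v(t)=|t|^{-1}\int_FW_v\begin{pmatrix}0&t\\1&x\end{pmatrix}dx,\qquad \mathcal Z_\chi(v)=\int_{F^\times}\varphi_v(t)\chi(t)^{-1}d^\times t .$$
This is a form of Novodvorsky's zeta integral. By (3.1), the variable $x$ ranges over a compact set independent of $t$. So $\varphi_v$ has bounded support and is $O(|t|^{1/2-\varepsilon})$.

Replacing $v$ by $\mathbf t(\operatorname{diag}(x,1))v$ replaces $\varphi_v(t)$ by $\varphi_v(tx)$. Together with (3.1), this shows that $\mathcal Z_\chi$ is a Bessel functional for $S_0$ and the character $\operatorname{diag}(x,1)\mapsto\chi(x)$. Let $\beta_\chi$ be the corresponding Bessel integral.

**Theorem 3.1.** *Put $\kappa=1$ if $n=0$, and $\kappa=q^n(1+q^{-2})$ if $n\ge1$. For every $v\in\Pi$ and every unitary $\chi$,*
$$\beta_\chi(v)=\kappa\,\frac{\zeta(2)\zeta(4)}{\zeta(1)L^*}\,|\mathcal Z_\chi(v)|^2 .$$
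*If $\chi$ is unramified, then $\mathcal Z_\chi(v^\circ)=L(\frac12,\Pi\otimes\chi^{-1})$, and hence $\beta^\natural(v^\circ)=\kappa$.*

For $n=1$ this recovers the constant $q(1+q^{-2})$ of [HY]. The proof compares two absolutely convergent forms:
$$D_1(v,v')=\int_F\langle\mathbf z(x)v,v'\rangle\,dx,\qquad D_2(v,v')=\int_{U_2\backslash\mathrm{GL}_2}W_v(g)\overline{W_{v'}(g)}\,\frac{dg}{|\det g|}.$$
Here $U_2$ is the upper unipotent group, and $dg=|t_2/t_1|\,d^\times t_1d^\times t_2\,dk$ in Iwasawa coordinates, with $\operatorname{vol}\mathrm{GL}_2(\mathfrak o)=1$.

**Lemma 3.2.** *$D_1=CD_2$ for a constant $C$.*

*Proof.* Both are sesquilinear forms $D$ on the coinvariants $\Pi_Z$ that satisfy $D(gv,gv')=|\det g|D(v,v')$ for $g\in P_3$. Since $D_2\neq0$, it suffices to show that such forms make up a space of dimension at most one.

The Fourier transform of $y\mapsto D(yv,v')$ is a distribution on $\widehat Y$, invariant under a compact open subgroup of $\mathrm{GL}_2(F)$. It is therefore a locally constant function away from $0$. Let $D'(v,v')$ be its value at the character $\psi(y_2)$. A change of variables gives
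$$D'(gv,gv')=|\det g|^2D'(v,v')\qquad\text{for }g=\left(\begin{smallmatrix}*&*\\0&1\end{smallmatrix}\right).$$
In the same way, let $D''(v,v')$ be the value at $\psi$ of the Fourier transform of $w\mapsto D'\bigl(\left(\begin{smallmatrix}1&w\\0&1\end{smallmatrix}\right)v,v'\bigr)$. By uniqueness of Whittaker functionals, $D''$ is a multiple of $\mathcal W\otimes\overline{\mathcal W}$. It remains to show that $D''=0$ implies $D=0$.

Suppose $D''=0$. The group $\operatorname{diag}(F^\times,1)$ is transitive on the nontrivial characters of $U_2$, so all the Fourier transforms along $U_2$ are supported at $0$. Hence $D'$ is $U_2$-invariant in each variable, and so factors through the Siegel Jacquet module. The element $\operatorname{diag}(\varpi,1)$ scales $D'$ by $q^{-2}$, while a product of two of its eigenvalues has modulus at most $q^{-3}$. Thus $D'=0$.

Since $\mathrm{GL}_2(F)$ is transitive on $\widehat Y\smallsetminus\{0\}$, the same argument shows that $D$ factors through the Klingen Jacquet module. The element $\varpi1_2$ scales $D$ by $q^{-2}$, while a product of two of its eigenvalues has modulus at most $q^{-4}$. Thus $D=0$. ∎

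*Proof of Theorem 3.1.*

**Step 1: factorization.** Write $z=\left(\begin{smallmatrix}*&y\\y&w\end{smallmatrix}\right)$ in the stable integral. We may let the first entry range over $F$, and $y,w$ over $\varpi^{-M}\mathfrak o$ with $M$ large. The first integration produces $D_1=CD_2$.

Compute $D_2$ in the coordinates $g=\left(\begin{smallmatrix}0&t_1\\t_2&t_2x\end{smallmatrix}\right)$, in which
$$dg=(1+q^{-1})^{-1}|t_2/t_1|\,d^\times t_1\,d^\times t_2\,dx.$$
By (3.1), the $y$-integral is $q^M$ times the indicator function of $t_2\in1+\varpi^M\mathfrak o$. By smoothness we may then set $t_2=1$, and the $t_2$-integral contributes $\zeta(1)$. The variable $w$ translates $x$ in $W_v$. Therefore
$$\int^{\rm st}\langle\mathbf n(z)v,v'\rangle\,\psi(-y)\,dz=C\zeta(2)\int_{F^\times}\varphi_v(t)\overline{\varphi_{v'}(t)}\,d^\times t .$$
Since $\varphi_v\in L^1(F^\times)$, integration over the torus gives
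$$\beta_\chi(v)=C\zeta(2)\,|\mathcal Z_\chi(v)|^2.\tag{3.3}$$

For $v=v^\circ$, only $x\in\mathfrak o$ contributes to $\varphi_v$. So for unramified $\chi$,
$$\mathcal Z_\chi(v^\circ)=\sum_{i\ge0} w_{(i,0)}\bigl(q^{1/2}\chi(\varpi)\bigr)^{-i}=L(\tfrac12,\Pi\otimes\chi^{-1}),$$
by (3.2) with $X_2=0$.

**Step 2: recovering the norm from $D_1$.** Let $\delta=\operatorname{diag}(\varpi,1,\varpi^{-1},1)$, which equals $\iota(\varpi1_2)$ modulo the centre. For $m\geq0$ put
$$\phi_m=\langle\delta^mv^\circ,v^\circ\rangle,\qquad d_m=D_1(\delta^mv^\circ,v^\circ).$$
The copy of $\mathrm{SL}_2(F)$ acting on $\langle e_1,e_3\rangle$ meets $\mathrm K(\varpi^n)$ in the maximal compact subgroup $\left(\begin{smallmatrix}\mathfrak o&\varpi^{-n}\mathfrak o\\ \varpi^n\mathfrak o&\mathfrak o\end{smallmatrix}\right)$. By the Cartan decomposition, $\mathbf z(x)\delta^m$ lies in the double coset of $\delta^{m+i}$, where $q^i=\max(1,|\varpi^nx|)$. Hence
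$$d_m=q^n\Bigl(\phi_m+(1-q^{-1})\sum_{i\ge1}q^i\phi_{m+i}\Bigr).$$
It follows that $d_m-qd_{m+1}=q^n(\phi_m-\phi_{m+1})$. Summing over $m$ gives
$$q^n=d_0-(q-1)\sum_{m\ge1}d_m.\tag{3.4}$$

**Step 3: an integral over $\mathrm{SO}(4)$.** Let $X\in\mathrm U(2)$ have eigenvalues $X_1,X_2$. Put
$$\mathcal L(X)=\det(1-q^{-1/2}A\otimes X)^{-1},\qquad \Psi(X)=(1-q^{-1}\det X)\,\mathcal L(X).$$
By (3.2), $\Psi=\sum_\lambda q^{-|\lambda|/2}w_\lambda s_\lambda$. Lemma 3.2 and the orthogonality of characters give
$$d_m=Cq^{-2m}\sum_\lambda q^{-|\lambda|}w_{\lambda+(m,m)}w_\lambda=C\int_{\mathrm U(2)}(q\det X)^{-m}|\Psi(X)|^2dX .$$
Substituting in (3.4) and summing the geometric series, we get
$$q^n=C\int_{\mathrm U(2)}(1-\det X^{-1})(1-q^{-1}\det X)\,|\mathcal L(X)|^2dX .$$

The function $|\mathcal L|^2$ is invariant under $X\mapsto X^{-1}$. So the product of the first two factors may be replaced by its real part, which is $\frac12(1+q^{-1})|1-X_1X_2|^2$. The Weyl density of $\mathrm U(2)$ is $\frac12|1-X_1/X_2|^2$, and that of $\mathrm{SO}(4)$ is $\frac14|1-X_1/X_2|^2|1-X_1X_2|^2$. Therefore
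$$q^n=C(1+q^{-1})\,I,\qquad I=\int_{\mathrm{SO}(4)}\det(1-q^{-1/2}A\otimes g)^{-1}dg.\tag{3.5}$$

Expand the integrand by Cauchy's identity as $\sum_\lambda s_\lambda(q^{-1/2}A)s_\lambda(g)$. The integral of $s_\lambda(g)$ is $1$ if $\lambda_1,\dots,\lambda_4$ all have the same parity, and $0$ otherwise. By Littlewood's identity, the partitions with even parts contribute $L^*$.

If $n\ge1$, then $|A|\le3$, so the partitions with four odd parts contribute nothing and $I=L^*$. If $n=0$, they contribute $\det(q^{-1/2}A)L^*$, so $I=(1+q^{-2})L^*$.

By (3.5), $C\zeta(2)=q^n\zeta(2)^2/(\zeta(1)I)$. Since $\zeta(2)/\zeta(4)=1+q^{-2}$, the theorem follows from (3.3). ∎

## 4. The prime $p$

Fix a refinement, and write $A=A_p$ and $n=\operatorname{ord}N$. The slope bound gives $\operatorname{ord}(ab)<2-k\le0$, so $ab\ne\pm1$. If $p\nmid N$, then $A=\{a,b,a^{-1},b^{-1}\}$.

Suppose $p\mid N$. The inertia invariants of the Weil–Deligne representation form a nondegenerate symplectic subspace. If this subspace had dimension $2$, we would have $ab=1$. So inertia acts trivially. The monodromy operator has $n=4-|A|\in\{1,2\}$ Jordan blocks of size two. By temperedness and self-duality we get the following description.

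> **(4.1)** Exactly $n$ elements of $A$ have the form $\xi p^{-1/2}$ with $|\xi|=1$, and they belong to $\{a,b\}$. The multiset of the $\xi$ is stable under inversion, and $\epsilon_p=\prod(-\xi)$. If $n=1$, we may label $A=\{a,b,a^{-1}\}$.

In all cases $L_p(s,\Pi_K\otimes\nu)=1$ when $c\ge1$. Define a polynomial by
$$R(T)=\begin{cases}(1+(ab)^{-1})^{-1}(T-a^{-2})(T-b^{-2})(T-(ab)^{-2})&n=0,\\ T-a^{-2}&n=1,\\ (1-(ab)^{-1})^{-1}&n=2.\end{cases}$$
Its coefficients are $p$-integral if the refinement is ordinary. We let $T$ act on sequences by the shift $m\mapsto m+1$.

For $c=0$ put
$$e(\nu)=\prod_{x\in\{a,b\}}\bigl(1-\nu(\mathfrak p)(x\sqrt p)^{-f_{\mathfrak p}}\bigr)\times\begin{cases}\prod_{x\in A\smallsetminus\{a,b\}}(1-\nu(\bar{\mathfrak p})x/\sqrt p)&p=\mathfrak p\bar{\mathfrak p}\text{ split},\\ 1&\text{otherwise},\end{cases}$$
where $\mathfrak p\mid\mathfrak N$ if $p\mid N$. Let $\varsigma_m=\operatorname{diag}(p^m,1)\in\mathrm{GL}_2(\mathbb Q_p)$ and $v_m=\mathbf m(\varsigma_m)v^\circ$. Write $\kappa_\ell$ for the constant of Theorem 3.1 at $\ell$.

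**Proposition 4.1.** *Let $\omega=\nu_p^{-1}$. There are numbers $b_m$, for $m\ge c$, such that every Bessel functional $\mathfrak B$ satisfies $\mathfrak B(v_m)=p^{-2(m-c)}b_m\mathfrak B(v_c)$. For $m\ge c+2$,*
$$R(T)\bigl[(ab)^{-m}b_m\bigr]=\begin{cases}(ab)^{-c}&c\ge1,\\ L_p(1,\eta)\,e(\nu)&c=0.\end{cases}\tag{4.2}$$
*If $c\ge1$, the $b_m$ are real and*
$$\beta_p^\natural(v_c)=\kappa_p\,p^{-4c}L_p(1,\eta)^2.\tag{4.3}$$

*Proof when $p$ splits.* Put $s_i(x,y)=s_{(i,0)}(x,y)$. We first show that
$$R(T)\bigl[(ab)^{-m}w_{(m+i,m)}\bigr]=s_i(a,b)\qquad(m\ge1,\ i\ge0).\tag{4.4}$$
By (3.2) and Cauchy's identity, $w_{(m+i,m)}=s_{(m+i,m)}(A)-s_{(m+i-1,m-1)}(A)$. For distinct elements of $A$, the Laplace expansion of Weyl's character formula gives
$$w_{(m+i,m)}=\sum_{\{x,y\}\subset A}\frac{(1-(xy)^{-1})\,(xy)^m\,s_i(x,y)}{\prod_{z\in A\smallsetminus\{x,y\}}(1-z/x)(1-z/y)} .$$
The terms with $xy=1$ vanish. After division by $(ab)^m$, the operator $R(T)$ kills all the other terms except that of $\{a,b\}$. The coefficient of that term is $R(1)^{-1}$. This proves (4.4) for generic $a,b$. It is an identity of rational functions that are regular where $ab\neq0,\pm1$, so it holds in general.

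Now apply (2.1). It turns $\omega$ into $\chi=\nu_{\mathfrak p}$. Since $g_p\varsigma_m\in\left(\begin{smallmatrix}p^m&1\\0&1\end{smallmatrix}\right)\mathcal K_p$, it turns $v_m$ into $v_m'=\mathbf m\left(\begin{smallmatrix}p^m&1\\0&1\end{smallmatrix}\right)v^\circ$. By (3.1),
$$\varphi_{v'_m}(t)=|t|^{-1}\int\psi(-x)\,W_{v^\circ}\Bigl(p^m\begin{pmatrix}0&t\\1&x\end{pmatrix}\Bigr)dx .$$
Modulo $\mathrm{GL}_2(\mathbb Z_p)$, the matrix $\left(\begin{smallmatrix}0&t\\1&x\end{smallmatrix}\right)$ equals $\operatorname{diag}(t,1)$ if $|x|\le1$. It equals $\left(\begin{smallmatrix}1&t/x\\0&1\end{smallmatrix}\right)\operatorname{diag}(t/x,x)$ if $|x|>1$. Put
$$\gamma_i=\int_{p^i\mathbb Z_p^\times}\psi(x)|x|^{1/2}\chi(x)^{-1}d^\times x.$$
Then
$$p^{2m}\mathcal Z_\chi(v'_m)=\sum_{i\ge0}\gamma_i\,w_{(m+i,m)}+\frac{\chi(-1)}{\zeta_p(1)}\sum_{l\le-1}\sum_{i\ge l}\gamma_l\gamma_i\,w_{(m+i,m+l)}.\tag{4.5}$$

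If $c\ge1$, then $\gamma_i=0$ for $i\ne-c$, and $|\gamma_{-c}|=\zeta_p(1)$. So $b_m=w_{(m-c,m-c)}$ and $|\mathcal Z_\chi(v_c')|=p^{-2c}\zeta_p(1)$. Now (4.2) follows from (4.4), and (4.3) from Theorem 3.1.

If $c=0$, put $z=p^{-1/2}\chi(p)^{-1}$ and $L_z=(1-az)^{-1}(1-bz)^{-1}$. Then $\gamma_i=z^i$ for $i\ge0$, $\gamma_{-1}=-z^{-1}/(p-1)$, and $\gamma_i=0$ for $i<-1$. Multiply (4.5) by $(ab)^{-m}$ and apply $R(T)$. By (4.4), the result is
$$L_z-\frac{L_z-\zeta_p(1)}{pabz^2}=\zeta_p(1)\,L_z\Bigl(1-\frac1{paz}\Bigr)\Bigl(1-\frac1{pbz}\Bigr).$$
Dividing by $\mathcal Z_\chi(v^\circ)=\prod_{x\in A}(1-xz)^{-1}$ gives (4.2).

*Proof when $p$ does not split.* Here $p\nmid N$. Put
$$t_{l,m}=\operatorname{diag}(p^{l+2m},p^{l+m},1,p^m),\qquad \sigma=a+a^{-1}+b+b^{-1},\qquad \tau=(a+a^{-1})(b+b^{-1}).$$
Sugano's formula [Su] states that
$$\sum_{l,m\ge0}p^{2m+3l/2}\,\mathfrak B(t_{l,m+c}v^\circ)X^mY^l=\frac{\mathfrak B(v_c)\,U(X,Y)}{\prod_{\pm,\pm}(1-a^{\pm1}b^{\pm1}X)\prod_{x\in A}(1-xY)}.\tag{4.6}$$
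For $c\ge1$ the numerator is $U=(1+X)(1+XY^2)-\sigma XY$; see also [CMS, §2.3]. For $c=0$ (see also [Fu, §3.6]),
$$U(X,0)=\begin{cases}(1+X)\bigl(1-\frac{\tau}{p+1}X+\frac1pX^2\bigr)&p\text{ inert},\\ (1+X)(1+\frac1pX)-\nu(\mathfrak p)p^{-1/2}\sigma X&p\text{ ramified}.\end{cases}$$

Set $Y=0$ and use partial fractions, first for generic $a,b$. This gives
$$R(T)\bigl[(ab)^{-m}b_m\bigr]=(ab)^{-c}\,\frac{U((ab)^{-1},0)}{1+(ab)^{-1}}.$$
Substituting the three numerators yields (4.2). For $c\geq1$ the $b_m$ are visibly real.

It remains to prove (4.3). For fixed $c$, the integral $\beta_p(v_c)$ is an integral of the spherical function over a fixed compact set. By continuity we may therefore take $a,b$ generic on the unit circle.

Realize $\Pi_p$ as a principal series induced from the Borel subgroup $B$, with inner product given by integration over $G(\mathbb Z_p)$. Let $\mathcal I$ be the Iwahori subgroup, and let $\mathcal U$ be the group of integral points of the unipotent radical of $B$. Let $\phi^\dagger$ be the $\mathcal I$-fixed function supported on $Bw_0\mathcal I=Bw_0\mathcal U$ with $\phi^\dagger(w_0)=1$. Then
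$$\langle\phi^\dagger,\phi^\dagger\rangle=(1+p^{-1})^{-2}(1+p^{-2})^{-1}=\zeta_p(2)\zeta_p(4)\zeta_p(1)^{-2}.$$
For $x\in\mathbb Z_p$ we have
$$\varsigma_c^{-1}(1+xp^c\vartheta)\varsigma_c=\begin{pmatrix}1+xp^c\operatorname{Tr}\vartheta&x\\-xp^{2c}\vartheta\bar\vartheta&1\end{pmatrix}.\tag{4.7}$$

Put $\phi'=\mathbf m(\varsigma_c)\phi^\dagger$. By (4.7), it is fixed by
$$\mathcal R=\mathbf t(O_{c,p}^\times)\,\mathbf n\bigl(\varsigma_c\mathrm{Sym}_2(\mathbb Z_p)\varsigma_c\bigr),$$
and its support in $B\backslash G$ is a single $\mathcal R$-orbit. The Bessel character is trivial on $\mathcal R$.

Since $K_p$ is a field, the Bessel subgroup modulo the centre acts freely on the open orbit of the Siegel parabolic in $B\backslash G$. So the matrix coefficient of $\phi'$ on the Bessel subgroup is supported on $\mathcal R$ modulo the centre. Thus
$$\beta_p(\phi')=p^{-4c}L_p(1,\eta)\langle\phi^\dagger,\phi^\dagger\rangle.\tag{4.8}$$

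Let $\Sigma=\{a^2,b^2,ab,a/b\}$. By [Ca, §3], $v^\circ$ is a sum of eight simultaneous eigenvectors of the operators $\int_{\mathcal U}ut_{l,m}\,du$ on $\Pi_p^{\mathcal I}$. Their eigenvalues are $p^{-2m-3l/2}(ab)^ma^l$ and its Weyl conjugates. One summand is $c_0\phi^\dagger$, where
$$|c_0|=\prod_{x\in\Sigma}\frac{|1-x/p|}{|1-x|}.$$

The matrix (4.7) is $\left(\begin{smallmatrix}1&x\\0&1\end{smallmatrix}\right)$ times a lower triangular Iwahori matrix. Hence $\mathfrak B(\mathbf m(\varsigma_c)ut_{l,m}v^\circ)$ is independent of $u\in\mathcal U$. The eigenvector decomposition therefore expands $\mathfrak B(t_{l,m+c}v^\circ)$ in the eight exponentials above.

In (4.6), each of these exponentials has a coefficient of modulus $|\mathfrak B(v_c)|\prod_{x\in\Sigma}|1-x|^{-1}$, because $U((ab)^{-1},a^{-1})=(1-a^{-2})(1-(ab)^{-2})$. Comparing coefficients gives
$$|\mathfrak B(v_c)|^2=|\mathfrak B(\phi')|^2\prod_{x\in\Sigma}|1-x/p|^2=|\mathfrak B(\phi')|^2\,\frac{\zeta_p(1)^2}{L_p^*}.$$
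By uniqueness, $\beta_p$ is a multiple of $|\mathfrak B|^2$ for a nonzero $\mathfrak B$. So (4.8) gives (4.3). ∎

## 5. The real place

Let $\rho_0(g)P=\det(g)^rP(g^{-1}\cdot)$, a representation of $\mathrm{PGL}_2$ on $V$. Put $y={}^t(1,-\bar\vartheta)$ and
$$\mathrm{pr}_j(P)=P(y^{r-j},\bar y^{\,r+j}),$$
where exponents denote repeated arguments. The matrix of $t\in K$ acts on $y$ by the scalar $t$, so
$$\mathrm{pr}_j\circ\rho_0(t)=(t/\bar t)^j\,\mathrm{pr}_j.\tag{5.1}$$

Let $\Phi$ be the $V$-valued adelic form attached to $f$. For $g=\left(\begin{smallmatrix}*&*\\C&D\end{smallmatrix}\right)\in G(\mathbb R)$ of similitude $x>0$, it is given by $\Phi(g)=x^{k+r}\rho(Ci+D)^{-1}f(g\cdot i)$.

Choose $g_0\in\mathrm{SL}_2(\mathbb R)$ with $S[g_0]=\frac12\sqrt\Delta\cdot1_2$. Define $\phi\in\Pi$ by
$$\phi(g)=\mathrm{pr}_j\bigl(\rho_0(g_0)\Phi(g\,\mathbf t(g_0))\bigr).$$

**Lemma 5.1.** *Write $\Gamma(x\pm j)=\Gamma(x+j)\Gamma(x-j)$. Then*
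$$(\phi,\phi)=\frac{\pi^3\Delta^r\,\Gamma(r+1\pm j)}{\Gamma(2r+2)\,\zeta(2)\zeta(4)}\cdot\frac{\langle f,f\rangle}{N^2\prod_{\ell\mid N}(1+\ell^{-2})},$$
$$\beta_\infty(v_\infty)=32\pi^2(4\pi\sqrt\Delta)^{k_0-1}e^{-4\pi\sqrt\Delta}\,\frac{\Gamma(k+r-1\pm j)}{\Gamma(k-1)\Gamma(k_1)\Gamma(k_0)} .$$

*Proof.* The vector $g_0^{-1}y$ is orthogonal to its conjugate and has squared length $\sqrt\Delta$. So the functional $\mathrm{pr}_j\circ\rho_0(g_0)$ has squared norm $\Delta^r\binom{2r}{r+j}^{-1}$. By Schur orthogonality, $(\phi,\phi)$ is this number times $(2r+1)^{-1}\int\|\Phi\|^2$.

The Tamagawa number is $2$, so $\int\|\Phi\|^2=2\langle f,f\rangle/\operatorname{vol}(\mathrm K(N)\backslash\mathfrak H_2)$. By Siegel's formula and [RS, Lemma 3.3.3], this volume is $2\pi^{-3}\zeta(2)\zeta(4)N^2\prod_{\ell\mid N}(1+\ell^{-2})$. This proves the first formula.

By (5.1), $\mathbb C^\times$ acts on $v_\infty$ by $\nu_\infty^{-1}$, so the torus integral contributes $1$. Conjugate by $\mathbf t(g_0)$. The standard reproducing kernel formula for a lowest weight representation says that the matrix coefficient at $\mathbf n(z)$ is $(\rho(1-iz/2)^{-1}P,P)$. Here $P$ is a unit vector of $\mathrm{SO}(2)$-weight $\pm2j$.

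Write $z=\left(\begin{smallmatrix}z_0+z_1&z_2\\z_2&z_0-z_1\end{smallmatrix}\right)$, and put $x=1-iz_0/2$ and $t=(z_1^2+z_2^2)/4$. After the angular integration, $dz=8\pi\,dz_0\,dt$. In an $\mathrm{SO}(2)$-eigenbasis, $1-iz/2$ has diagonal entries $x$, and its off-diagonal entries have product $-t$. So the matrix coefficient is
$$(x^2+t)^{-k_1}\sum_l\binom{r+j}l\binom{r-j}l\,x^{2r-2l}(-t)^l .$$

Its integral over $t>0$ converges absolutely. By the beta integral and the Chu–Vandermonde identity, it equals
$$\frac{x^{-k_0}}{k_1-1}\,{}_2F_1(-r-j,-r+j;2-k_1;1)=x^{-k_0}\,\frac{\Gamma(k+r-1\pm j)}{\Gamma(k-1)\Gamma(k_1)}.$$
Finally, since $k_0\ge2$,
$$\int_{\mathbb R}x^{-k_0}e^{-2\pi i\sqrt\Delta z_0}dz_0=\frac{4\pi(4\pi\sqrt\Delta)^{k_0-1}e^{-4\pi\sqrt\Delta}}{\Gamma(k_0)}.\qquad∎$$

## 6. The central value formula

For $g\in\mathrm{GL}_2(\widehat{\mathbb Q})$ write $g\in\gamma\mathcal K$ with $\gamma\in\mathrm{GL}_2(\mathbb Q)$ and $\det\gamma>0$. Put
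$$C_m(g)=\rho_0(\gamma)\,\hat f\bigl(p^mS[\gamma]/\det\gamma\bigr).$$
This is well defined because
$$\hat f(S'[\gamma])=\rho({}^t\gamma)\hat f(S')\qquad(\gamma\in\mathrm{GL}_2(\mathbb Z)\cap\mathcal K).\tag{6.1}$$
It satisfies $C_m(tg)=\rho_0(t)C_m(g)$ for $t\in K^\times$. By (5.1) we may therefore define, for $\nu\in\mathfrak X$ and $m\ge c$,
$$B_m(\nu)=p^{mr}\sum_{t\in\widehat K^\times/K^\times\widehat O_m^\times}\nu(t)\,\mathrm{pr}_j\bigl(C_m(t\varsigma_m)\bigr).$$

Use the left invariance of $\Phi$ under $\mathbf m(\gamma,p^{-m}\det\gamma)$. For $g_\infty\in\mathrm{SL}_2(\mathbb R)$ it gives
$$\Phi_S\bigl(\mathbf t(g_\infty g)\,\mathbf m(1,p^{-m})_p\bigr)=p^{-m(k+r)}e^{-2\pi\operatorname{tr}S[g_\infty]}\rho_0(g_\infty)^{-1}C_m(g).\tag{6.2}$$
Since $\mathbf m(\varsigma_m)=\mathbf t(\varsigma_m)\mathbf m(1,p^{-m})_p$, we obtain
$$\mathcal B(\mathbf m(\varsigma_m)\phi)=2H_m^{-1}p^{-mk_1}e^{-2\pi\sqrt\Delta}B_m(\nu).\tag{6.3}$$
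We also recall that
$$H_m=\frac{2H_0\,p^m}{|O_K^\times|\,L_p(1,\eta)}\qquad(m\ge1).\tag{6.4}$$

**Theorem 6.1.** *Let $\nu\in\mathfrak X$. If $c\ge1$, assume that a refinement exists. Then*
$$|B_c(\nu)|^2=2^{k_0-2}\,|O_c^\times|^2\,\frac{(\Delta p^{2c})^{k_1-1}}N\cdot\frac{\Lambda(\frac12,\Pi_K\otimes\nu)}{\Omega_f}.$$
*Moreover,*
$$B_c(\nu)^2=|B_c(\nu)|^2\times\begin{cases}\epsilon\,\epsilon_p\,\nu(\mathfrak N)^{-1}&c=0,\\ \epsilon\,\nu(\mathfrak M)^{-1}&c\ge1.\end{cases}$$

*Proof.* Apply (2.2) to $\mathbf m(\varsigma_c)\phi$. By (2.1), Theorem 3.1 and (4.3), the product of the $\beta_\ell^\natural$ is $N\prod_{\ell\mid N}(1+\ell^{-2})$, multiplied by $p^{-4c}L_p(1,\eta)^2$ if $c\ge1$. Using Lemma 5.1, (6.3) and (6.4), we find
$$|B_c(\nu)|^2=2\pi^4(4\pi)^{k_0-1}\,\mathfrak g\,|O_c^\times|^2\,\frac{(\Delta p^{2c})^{k_1-1}}N\,\langle f,f\rangle\,\frac{L(\frac12,\Pi_K\otimes\nu)}{L^*},$$
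where
$$\mathfrak g=\frac{\Gamma(k+r-1\pm j)\,\Gamma(r+1\pm j)}{\Gamma(k-1)\Gamma(k_1)\Gamma(k_0)\Gamma(2r+2)}.$$

Put $\Gamma_{\mathbb C}(s)=2(2\pi)^{-s}\Gamma(s)$. The archimedean factor of the central value is $\Gamma_{\mathbb C}(k+r-1\pm j)\Gamma_{\mathbb C}(r+1\pm j)$. That of the adjoint value is $\pi^{-2}\Gamma_{\mathbb C}(k-1)\Gamma_{\mathbb C}(k_1)\Gamma_{\mathbb C}(k_0)\Gamma_{\mathbb C}(2r+2)$. Their ratio is $\pi^2(2\pi)^{k_0+1}\mathfrak g$, and the first formula follows.

For the second formula, let $J=\left(\begin{smallmatrix}-1&0\\ \operatorname{Tr}\vartheta&1\end{smallmatrix}\right)$. Then $Jt=\bar tJ$, $S[J]=S$ and $Jy=-\bar y$. Applying (6.1) with $\operatorname{diag}(-1,1)$ gives $C_m(Jg)=(-1)^kC_m(g)(J\,\cdot)$. Since $C_m(g)$ is real,
$$\overline{\mathrm{pr}_jC_m(g)}=(-1)^k\,\mathrm{pr}_jC_m(Jg).$$
Replacing $t$ by $\bar t$ in the sum gives
$$\overline{B_m(\nu)}=(-1)^kp^{mr}\sum_t\nu(t)\,\mathrm{pr}_jC_m(tJ\varsigma_m).$$

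We remove $J$ one prime at a time. At $\ell\nmid Np$ it lies in $\mathcal K_\ell$. At $\ell^n\,\|\,N$, (2.1) gives
$$J=g_\ell^{-1}\begin{pmatrix}0&1\\1&0\end{pmatrix}g_\ell\in\varpi_{\mathfrak l}^{-n}\begin{pmatrix}0&1\\ \ell^n&0\end{pmatrix}\mathcal K_\ell .$$
By (6.2) and the Atkin–Lehner relation, this prime contributes $\epsilon_\ell\nu(\mathfrak l)^n$, provided that $\ell\ne p$ or $m=0$. This settles the case $c=0$.

If $m\ge\operatorname{ord}N$, then $\varsigma_m^{-1}J\varsigma_m\in\mathcal K_p$, so $\overline{B_m}=\epsilon\nu(\mathfrak M)B_m$. For $c\ge1$, Proposition 4.1 and (6.3) show that $B_m$ is a real multiple of $B_c$. By (4.2), the multiplier is nonzero for arbitrarily large $m$. Hence $\overline{B_c}=\epsilon\nu(\mathfrak M)B_c$. ∎

## 7. Proof of Theorem A

**Step 1: functionals of finite level.** Let $m\ge1$. The kernel $\mathcal G_m$ of $\mathcal G\to\operatorname{Pic}O_m$ is $O_{m,p}^\times/\mathbb Z_p^\times$. It is parametrized by $s=1+x\vartheta$ with $x\in p^m\mathbb Z_p$.

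Let $\mathcal A_m$ be the space of functions $\varphi:\mathcal G\to\overline{\mathbb Q}_p$ of the form
$$\varphi(ts)=\sum_{|j|\le r}\varphi_j(t)\,u(s)^j\qquad(s\in\mathcal G_m).$$
It has as a basis the characters $\hat\nu$ with $\nu\in\mathfrak X$ and $c(\nu)\le m$. Define a functional $\mu_m$ on $\mathcal A_m$ by $\mu_m(\hat\nu)=B_m(\nu)$. For any set of representatives $t\in\widehat K^\times$ of $\operatorname{Pic}O_m$ we then have
$$\mu_m(\varphi)=\sum_t\sum_j\varphi_j(t)M_{m,j}(t),\qquad M_{m,j}(t)=p^{mr}u(t)^{-j}\,\mathrm{pr}_jC_m(t\varsigma_m).$$

Write $t\varsigma_m=\gamma g$ with $g\in\mathcal K$, so that $\gamma=t_p\varsigma_mg_p^{-1}$ in $\mathrm{GL}_2(\mathbb Q_p)$. The form
$$P_t=\rho_0(g_p)^{-1}\hat f(p^mS[\gamma]/\det\gamma)$$
has $p$-integral coordinates. By (5.1), read $p$-adically,
$$M_{m,j}(t)=P_t(y_m^{r-j},\bar y_m^{\,r+j}),\qquad y_m={}^t(1,-p^m\bar\vartheta),\quad \bar y_m={}^t(1,-p^m\vartheta).$$

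For $0\le i\le2r$, let $\varphi_{t,m,i}$ be the function supported on $t\mathcal G_m$ with $\varphi_{t,m,i}(ts)=u(s)^{-r}(u(s)-1)^i$. By the binomial theorem,
$$\mu_m(\varphi_{t,m,i})=P_t\bigl(y_m^{2r-i},(\bar y_m-y_m)^i\bigr),$$
which has valuation at least $mi$.

For $m'\ge m$, split $t\mathcal G_m$ into cosets $ts_0\mathcal G_{m'}$. On each coset use
$$u(s_0s)-1=u(s_0)(u(s)-1)+(u(s_0)-1),\qquad \operatorname{ord}(u(s_0)-1)\ge m.$$
This gives
$$\operatorname{ord}\mu_{m'}(\varphi_{t,m,i})\ge mi\qquad(m'\ge m).\tag{7.1}$$

**Step 2: stabilization.** As a function of the component at $p$, the period $\mathcal B$ is a Bessel functional. So Proposition 4.1, (6.3) and (6.4) give, for all $m\ge c+2$,
$$R(T)\bigl[\alpha^{-m}B_m(\nu)\bigr]=\begin{cases}\alpha^{-c}B_c(\nu)&c\ge1,\\ 2|O_K^\times|^{-1}e(\nu)B_0(\nu)&c=0.\end{cases}\tag{7.2}$$
The right side does not depend on $m$. Hence the formula
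$$\Theta(\varphi)=R(T)\bigl[\alpha^{-m'}\mu_{m'}(\varphi)\bigr]\qquad(\varphi\in\mathcal A_m,\ m'\ge m+2)$$
defines a functional on $\bigcup_m\mathcal A_m$.

Let $E$ contain $K$, $a$, $b$ and the Fourier coefficients of $f$. Taking $m'=m+2$ and using (7.1), we get
$$\Theta(\varphi_{t,m,i})\in E,\qquad\operatorname{ord}\Theta(\varphi_{t,m,i})\ge m(i-h)-C_1\tag{7.3}$$
for a constant $C_1$. In the ordinary case we may take $C_1=0$.

**Step 3: extension to a distribution.** On a coset of $\mathcal G_1$ use the coordinate $s=1+x\vartheta$. There $\bigcup_m\mathcal A_m$ consists of the analytic unit $(s\bar s)^{-r}$ times the locally polynomial functions of $x$ of degree at most $2r$.

Put $s_0=1+x_0\vartheta$. We have
$$x-x_0=\frac{s\bar s_0-\bar ss_0}{\vartheta-\bar\vartheta},\qquad 1=\frac{\vartheta\bar s-\bar\vartheta s}{\vartheta-\bar\vartheta}.$$
So on $x_0+p^m\mathbb Z_p$, the function $(s\bar s)^{-r}(x-x_0)^i$ is $(\vartheta-\bar\vartheta)^{-2r}$ times an $O_E$-linear combination of the $\varphi_{ts_0,m,i'}$ with $i\le i'\le 2r$. It therefore satisfies (7.3), with a different constant.

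The theorem of Amice–Vélu and Vishik [AV, Vi] says that a functional on locally polynomial functions of degree at most $2r$, satisfying this bound with $h<2r+1$, extends uniquely to a distribution of order $h$. Multiplication by an analytic unit preserves the order. Hence $\Theta$ extends to a distribution of order $h$ on $\mathcal G$.

In the ordinary case $\Theta$ is a measure. The indicator function of $t\mathcal G_m$ is a $\mathbb Z$-linear combination of the $\varphi_{t,m,i}$, so (7.3) gives $\Theta\in O_E[[\mathcal G]]$.

**Step 4: the interpolation formula.** For $c\ge1$, square (7.2) and apply Theorem 6.1. Since $|O_c^\times|=2$ and $\alpha^{-2c}p^{2c(k_1-1)}=(ab)^{-2c}$, this is the formula of Theorem A.

For $c=0$, the same computation gives the formula with $\epsilon_p\nu(\mathfrak p)^{-n}e(\nu)^2$ in place of $\mathcal E_p(\nu)$, where $n=\operatorname{ord}N$. If $p\nmid N$, these two quantities agree by definition.

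If $p\mid N$, let $e'(\nu)$ be $e(\nu)$ with $\mathfrak p$ and $\bar{\mathfrak p}$ exchanged, so that $\mathcal E_p(\nu)=e(\nu)e'(\nu)$. The product of the factors of $e(\nu)$ that come from elements of $A$ of modulus one is unchanged by this exchange. By (4.1), the remaining factors satisfy
$$\epsilon_p\,\nu(\mathfrak p)^{-n}\prod_\xi\bigl(1-\nu(\mathfrak p)\xi^{-1}\bigr)=\prod_\xi\bigl(1-\nu(\bar{\mathfrak p})\xi\bigr)=\prod_\xi\bigl(1-\nu(\bar{\mathfrak p})\xi^{-1}\bigr).$$
Hence $\epsilon_p\nu(\mathfrak p)^{-n}e(\nu)=e'(\nu)$. This completes the proof of Theorem A. ∎
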